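\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Interval decomposability in matrix multiplication time]{On Deciding Interval Decomposability in Matrix Multiplication Time, for Any Number of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A persistence module with several parameters need not be a direct sum of interval modules. We give a deterministic algorithm that decides whether it is one, and if so computes the decomposition, in time $O(N^\omega+dN^2)$. Here $N$ is the number of generators and relations of a presentation, $d$ is the number of parameters, and $\omega>2$ is an exponent for matrix multiplication. The field is arbitrary, degrees may be repeated, and the presentation need not be minimal. Computing the decomposing changes of basis is at least as hard as multiplying matrices, so the exponent is optimal for this task. The algorithm also works over any finite poset. Given a subroutine for diagonalizing matrices, which is necessary when $d\ge3$, it decides pre-interval- and thin-decomposability as well.
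\end{abstract}

\maketitle

\section{Introduction}

The persistent homology of a one-parameter filtration is described completely by its barcode, and the barcode can be computed in matrix multiplication time \cite{MMS}. With two or more parameters there is no comparable classification \cite{CZ}. The modules that still have a barcode are the interval-decomposable ones, and it is natural to ask how quickly they can be recognized.

Asashiba, Buchet, Escolar, Nakashima and Yoshiwaki \cite{ABENY} studied this question for interval modules and for the larger classes of pre-interval and thin modules. They gave a criterion based on Auslander--Reiten theory. For a module $M$ over an $m\times n$ grid, it yields an algorithm deciding interval-decomposability in time
\begin{equation}\label{eq:old}
O\bigl(((\dim M)^\omega+mn)\,z^\omega\,\#\mathbb I_{m,n}\bigr),
\end{equation}
where $z=\min\{m,n\}$, and the number $\#\mathbb I_{m,n}$ of intervals is at least exponential in $z$.

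In this work we show that the problem can be solved in matrix multiplication time for any number of parameters. Let $M$ be a $d$-parameter module over any field, given by any presentation with $N$ generators and relations in total. Our main result, Theorem~\ref{thm:main}, is a deterministic algorithm that runs in time
\[
O(N^\omega+dN^2),
\]
decides whether $M$ is interval-decomposable, and if so returns the intervals and the changes of basis that split the presentation. The implied constant does not depend on $d$. The theorem also covers arbitrary finite posets and, given a diagonalization subroutine, pre-interval and thin summands. In the setting of \cite{ABENY} it removes the whole factor $z^\omega\,\#\mathbb I_{m,n}$ from \eqref{eq:old}. Proposition~\ref{prop:lower} gives reductions in the opposite direction: the decision problem is at least as hard as testing a matrix for singularity, and computing the changes of basis is at least as hard as matrix multiplication.

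In Section~\ref{sec:thin} we describe a sparse normal form for presentations of thin-decomposable modules. In Section~\ref{sec:states} we study the changes of basis that preserve an already reduced part of a presentation. The main point is that their unipotent parts are described by linear equations with at most two unknowns each. In Section~\ref{sec:alg} we use this to reduce the presentation recursively, one rectangle at a time. The operations that reduce a small rectangle can affect the whole matrix, so we cannot afford to carry them out. We record only their effect on the small rectangle. By solving the two-term equations we then find another change of basis that reduces the same rectangle, and whose effect on the enclosing rectangle is cheap to compute.

The bound \eqref{eq:old} has been improved several times. Dey, Kim and M\'emoli \cite{DKM} decide interval-decomposability for a bifiltration with $t$ simplices in time $O(t^{3\omega+2})$. For distinctly graded presentations, Dey and Xin \cite{DX} compute a full decomposition in time $O(N^{2\omega+1})$, and Kerber and Russold \cite{KR} give an $O(N^4)$ test when $d=2$. The best published bound known to us is $O(N^3)$, obtained by Dey, Jendrysiak and Kerber \cite{DJK} for minimal presentations. Asashiba and Liu \cite{AL} give a rank formula for the multiplicity of an interval over any finite poset. Dey and Lavrenko \cite{DL} decompose arbitrary modules over a fixed finite field in polynomial time.

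Our algorithm belongs to the matrix reduction approach of \cite{DX,DJK}. The reduction by linked blocks, including the three cases of Lemma~\ref{lem:block}, is that of Belitskii's algorithm \cite{Bel,Ser}. That interval modules have presentations with columns $e_u$ and $e_u-e_v$ is noted in \cite[Proposition~6.14]{DJK}. We prove the versions of these facts that we need.

\section{Background}\label{sec:background}

Throughout, $K$ is a field. We fix $\omega>2$ such that $n\times n$ matrices over $K$ can be multiplied in time $O(n^\omega)$; one may take $\omega=2.373$. Inverses, kernels, rank normal forms and maximal nonsingular submatrices can then be computed within the same bound \cite{IMH}. Field operations, zero tests, comparisons of parameter values and operations on indices take unit time.

\subsection{Modules of interest}
A \emph{persistence module} over a poset $P$ is a functor from $P$ to finite-dimensional $K$-vector spaces. A \emph{$d$D grid} is a product of $d$ totally ordered sets, finite or not. An \emph{interval} is a nonempty convex and connected subset of $P$.

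We use the terminology of \cite{ABENY}. A module $X$ is \emph{thin} if $\dim X(x)\le1$ for all $x$. It is a \emph{pre-interval module} if, in addition, its support is an interval and all structure maps inside the support are nonzero. It is an \emph{interval module} if moreover these maps are all identities in suitable bases. A direct sum of modules of one of these kinds is \emph{thin-}, \emph{pre-interval-} or \emph{interval-decomposable}, respectively.

\subsection{Presentations}
Let $A$ be a matrix whose rows and columns have degrees in $P$. It is \emph{graded} if $A_{ur}\ne0$ implies $\deg u\le\deg r$, and \emph{reduced} if $A_{ur}\neq0$ implies $\deg u<\deg r$. A graded matrix presents the module
\[
M(x)=\langle e_u\mid \deg u\le x\rangle\,/\,\langle Ae_r\mid \deg r\le x\rangle .
\]
Its \emph{size} $N$ is the total number of rows and columns. We number the rows so that $\deg w<\deg u$ implies $w<u$ and rows of equal degree are consecutive, and likewise for the columns. We write $A[W,T]$ for a submatrix and $g_W=g[W,W]$ for a principal submatrix.

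A \emph{pair} $\phi=(g,h)$ consists of graded square matrices indexed by the rows and by the columns of $A$, respectively. Pairs form a finite-dimensional algebra. Its units act by $\phi\cdot A=gAh^{-1}$, and this action preserves reducedness and the isomorphism class of $M$. A pair is \emph{strict} if both of its matrices are strictly upper triangular.

The \emph{pieces} of a matrix are the connected components of the bipartite graph that joins row $u$ to column $r$ whenever the $(u,r)$ entry is nonzero. The module $M$ is the direct sum of the modules presented by the pieces of $A$.

We begin with the standard cancellation of entries of equal degree.

\begin{lemma}\label{lem:cancel}
In time $O(N^\omega)$ one can find an invertible pair that carries a given graded matrix to the direct sum of a reduced matrix and a presentation of $0$.
\end{lemma}

\begin{proof}
For each degree $x$, choose a maximal nonsingular submatrix among the rows and columns of degree $x$. All chosen rows and columns together form a block triangular matrix $A_{11}$, which has a graded inverse. Clearing $A_{12}$ and $A_{21}$ leaves $S=A_{22}-A_{21}A_{11}^{-1}A_{12}$. Passing to the entries between equal degrees is compatible with products of graded matrices. Hence these entries of $S$ vanish by maximality.
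\end{proof}

\subsection{Free rows}\label{subsec:free}
The \emph{pivot} of a nonzero column vector is its last nonzero row. Let $E$ be a family of column vectors. A row is \emph{free for $E$} if it is not the pivot of any vector in $\langle E\rangle$. Every vector $z$ is congruent modulo $\langle E\rangle$ to a unique vector $\pi_Ez$ supported on the free rows. Gaussian elimination gives the following facts.
\begin{itemize}
\item[(F1)] If $z$ vanishes in the rows $>j$, then so does $\pi_Ez$. If moreover $j$ is free, then $(\pi_Ez)_j=z_j$.
\item[(F2)] Whether $j$ is free, and the value $(\pi_Ez)_j$, depend only on the rows $\ge j$ of $E$ and $z$.
\item[(F3)] The vector $z$ agrees in the rows $\ge j$ with an element of $\langle E\rangle$ if and only if $\pi_Ez$ vanishes in these rows.
\end{itemize}

Suppose that every member of $E$ has at most two nonzero entries. Those with two are the edges of a graph on the rows. Choose a spanning forest, and nonzero scalars $\mu_w$ such that $\mu(z)=\sum_w\mu_wz_w$ vanishes on its edges. A \emph{sink} is a member of $E$ on which $\mu$ does not vanish. In the coordinates of one tree, the edges of the tree span the hyperplane $\mu=0$. So if the tree supports a sink, then $\pi_Ee_w=0$ for all its rows $w$. Otherwise its first row $j$ is its only free row, and $\pi_Ee_w=(\mu_w/\mu_j)e_j$.

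\section{Presentations of thin-decomposable modules}\label{sec:thin}

\subsection{Thin forms}

\begin{definition}[Thin form]
A reduced matrix $C$ is a \emph{thin form} if
\begin{itemize}
\item[(T1)] every piece presents a thin module,
\item[(T2)] every column has at most two nonzero entries, and
\item[(T3)] if $C_{jr}\ne0$, then $j$ is free for $\{Ce_{r'}\mid r'\ne r,\ \deg r'\le\deg r\}$.
\end{itemize}
A matrix is \emph{signed} if each nonzero column is $e_u$, or $e_u-e_v$ with $v<u$.
\end{definition}

\begin{lemma}\label{lem:exist}
Let the reduced matrix $A$ present a thin-decomposable module $M$. Then $\phi\cdot A$ is a thin form for some invertible pair $\phi$. If $M$ is interval-decomposable, this form can be chosen signed.
\end{lemma}

\begin{proof}
Write $M=\bigoplus X_i$ with $X_i$ thin. Since $A$ is reduced, the rows of degree $x$ give a basis of $M(x)$ modulo the images of the $M(y)$ with $y<x$. Choose another such basis from elements of the $X_i(x)$. For an interval module, take the element $1$ at each minimal point of its support. The new generators are expressed in the old ones by an invertible graded matrix. We may therefore assume that each row belongs to one $X_i$.

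Let $R(x)$ and $R^-(x)$ be the spans of the columns of degree $\le x$ and $<x$. Both split according to the $X_i$. Fix a column degree $x$ and an index $i$, and consider the rows of $X_i$ of degree $\le x$ that are free for $R^-(x)$. Let $v$ be the first one that is nonzero in $X_i(x)$, if there is one. For each other such row $u$, the space $R(x)$ contains either $e_u$, or a vector $e_u-\lambda e_v$ with $\lambda\ne0$ and $v<u$. For interval modules $\lambda=1$.

Taken over all $i$, these vectors form a basis of $R(x)/R^-(x)$. Graded column operations therefore replace the columns of degree $x$ by these vectors and zero columns, without changing any $R(y)$. Do this for every $x$. Then (T1) and (T2) hold. Adjoining some of the new columns to $R^-(x)$ adds exactly their rows $u$ to the set of pivots, which gives (T3).
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $C$ be a thin form.
\begin{enumerate}
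\item If $w\ne u$ are rows of one piece and $\deg w\le\deg u$, then $e_w$ lies in the span of the columns of degree $\le\deg u$. In particular, the rows of a piece have distinct degrees.
\item Let $(g,h)$ be any pair and $Z=gC-Ch$. Suppose that $C_{jr}\ne0$, and that $Z_{wr}=0$ for all rows $w>j$ in the piece of $j$. Then $Z_{jr}=(g_{jj}-h_{rr})C_{jr}$.
\item Every piece that contains a row presents an indecomposable module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the piece present $X$. The columns of degree $\le\deg u$ vanish in row $u$, so the $u$th coordinate is a nonzero functional on $X(\deg u)$. It is injective by thinness, and it kills $e_w$. If $\deg w=\deg u$, the same columns vanish in row $w$, so they cannot span $e_w$.

(2) We may discard all rows and columns outside the piece, since this does not change the remaining entries of $Z$. Let $E$ be the family in (T3). Modulo $\langle E\rangle$ we have $Che_r\equiv h_{rr}Ce_r$. By (1) we also have $ge_u\equiv g_{uu}e_u$ whenever $C_{ur}\ne0$. These rows $u$ are free for $E$, so
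\[
\pi_E(Ze_r)=\sum_u(g_{uu}-h_{rr})C_{ur}e_u .
\]
Now apply (F1).

(3) An endomorphism lifts to a pair with $gC=Ch$. By (2), all diagonal entries of $g$ and $h$ on the piece are equal. By (1), the endomorphism is multiplication by this scalar.
\end{proof}

By (1), permuting rows of equal degree does not change the order of the rows within a piece. Hence permutations of rows or columns of equal degree preserve thin forms and signed thin forms. Rescaling rows and columns preserves thin forms.

\subsection{Recognizing the summands}
Let $B$ be a reduced matrix with at most two nonzero entries in each column, and let it present $X$. Consider the following conditions on rows $u,v$ and a point $x\ge\deg u,\deg v$.
\begin{itemize}
\item[(a)] $e_u$ and $e_v$ are linearly dependent in $X(x)$.
\item[(b)] $e_u$ and $e_v$ span the same subspace of $X(x)$.
\end{itemize}
Clearly $X$ is thin if and only if (a) always holds, and a pre-interval module always satisfies (b). Conversely, suppose that (b) always holds. Then $X$ is thin, and at each point $x$ of its support all generators of degree $\le x$ are nonzero. So the support is convex and the maps inside it are nonzero, and $X$ is pre-interval-decomposable. If $B$ is also signed, these generators are equal in $X(x)$. Then $X$ is interval-decomposable, with support
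\begin{equation}\label{eq:support}
\{x\mid x\ge\deg u\text{ for some row }u\}\setminus\{x\mid x\ge\deg r\text{ for some one-entry column }r\}.
\end{equation}

The next proof uses the idea behind Buchberger's chain criterion.

\begin{lemma}\label{lem:recognize}
One can decide whether \textup{(a)} always holds, and whether \textup{(b)} always holds, in time $O(dN^2)$ if $P$ is a $d$D grid. If $P$ is a finite poset given by its order relation, this takes time $O(|P|N)$.
\end{lemma}

\begin{proof}
Let $G_x$ be the graph formed by the rows and columns of degree $\le x$. By Subsection~\ref{subsec:free}, the rows in one component of $G_x$ all span the same subspace of $X(x)$. This subspace is zero exactly when the component supports a sink, and $X(x)$ is the direct sum of these subspaces. So each $x$ can be checked in time $O(N)$, which settles the case of a finite poset.

Let $P$ be a grid. Both conditions pass from $x$ to larger points, so it suffices to check them at $x=\deg u\vee\deg v$. Call $u$ \emph{tight for $v$} if $\deg w\vee\deg v=x$ for every $w$ in the component of $u$ in $G_x$. If $u$ is not tight for $v$, the condition for $u,v$ follows from the condition for some $w,v$ with a smaller join. By induction, we need only check rows $u\ne v$ that are tight for each other.

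Such rows lie in different components of $G_x$. Indeed, otherwise $x=\deg v$, and then $v$ is isolated because $B$ is reduced. Thus (a) says that one of $e_u,e_v$ vanishes in $X(x)$, and (b) says that both do.

Fix $v$ and put $\deg_v(\cdot)=\deg(\cdot)\vee\deg v$. Call a column \emph{flat} if it has the same $\deg_v$ as every row in its support. Let $\Gamma$ be the component of $u$ in the graph of flat columns. A column $r$ meeting $\Gamma$ has degree $\le x=\deg_vu$ exactly when $\deg_vr=x$. Hence $u$ is tight for $v$ if and only if all these columns are flat. In that case $\Gamma$, with its flat columns, is the component of $u$ in $G_x$. One traversal, in time $O(dN)$, therefore finds all $u$ that are tight for $v$ and decides which of them vanish at $\deg u\vee\deg v$. We repeat this for each $v$.
\end{proof}

\section{Partially reduced presentations}\label{sec:states}

We now fix the degrees of the rows and columns. We treat two cases at once. In the \emph{thin case} we look for a thin form, and in the \emph{interval case} for a signed thin form.

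\subsection{States}
A \emph{staircase} is a set of matrix positions that contains, with $(j,r)$, all $(j',r')$ such that $j'\ge j$ and $r'\le r$.

\begin{definition}[State]
A \emph{state} consists of
\begin{itemize}
\item partitions of the rows and of the columns into \emph{blocks}, each a set of consecutive indices of equal degree,
\item a staircase $\Omega$ that is a union of products of blocks, and
\item a matrix $B$, the \emph{pattern}, which vanishes outside $\Omega$ and is zero or a multiple of an identity matrix on each product of blocks.
\end{itemize}
Two blocks are \emph{linked} if they are equivalent under the relation generated by $B[W,T]\ne0$.
\end{definition}

Linked blocks have equal size. To \emph{cut} a block after its $k$th index means to split it, and every block linked to it, at that position. A \emph{later} state is obtained by making cuts and enlarging $\Omega$, without changing $B$ on the old staircase.

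Matrices that vanish on $\Omega$ are stable under multiplication on either side by block upper triangular matrices. Consequently
\[
\Lambda=\{\text{block upper triangular pairs }(g,h)\mid gB-Bh\text{ vanishes on }\Omega\}
\]
is an algebra, it can only shrink in later states, and the following holds.
\begin{itemize}
\item[(S)] Let $A$ agree with $B$ on $\Omega$, and let $\phi$ be an invertible block upper triangular pair. Then $\phi\cdot A$ agrees with $B$ on $\Omega$ if and only if $\phi\in\Lambda$.
\end{itemize}
A \emph{diagonal pair} is a block diagonal pair that has equal diagonal blocks on linked blocks. It satisfies $gB=Bh$, and so lies in $\Lambda$.

\begin{definition}[Good matrix]
A reduced matrix $A$ is \emph{good} for a state if it agrees with $B$ on $\Omega$ and there is $\phi\in\Lambda^\times$ such that $C=\phi\cdot A$ is a thin form. In the interval case we require $C$ to be signed. We call $C$ a \emph{witness}. A state is \emph{good} if it has a good matrix.
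\end{definition}

The group $\Lambda^\times$ preserves good matrices. The pattern of a good state is obtained from a witness $C$ by erasing entries. In particular it is reduced and has at most two nonzero entries per column. Moreover, for each $a$, the $a$th indices of linked blocks lie in one piece of $C$.

\begin{lemma}\label{lem:diagonal}
In a good state, the block diagonal part of every $\phi\in\Lambda$ is a diagonal pair.
\end{lemma}

\begin{proof}
Write $\phi=(g,h)$. Let $W,T$ be blocks with $B[W,T]\ne0$, and let $j,r$ be their first indices. Let $\varepsilon_{ab}$ be the diagonal pair that is the $(a,b)$ matrix unit on the blocks linked to $W$, and zero elsewhere. The pair $(g',h')=\varepsilon_{1a}\phi\,\varepsilon_{b1}$ lies in $\Lambda$, so $g'C-Ch'$ vanishes on $\Omega$ for a witness $C$. Lemma~\ref{lem:rigid}(2) gives $g'_{jj}=h'_{rr}$, that is, $(g_W)_{ab}=(h_T)_{ab}$.
\end{proof}

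\subsection{Frames and windows}
A \emph{frame} is a rectangle $W\times T$, disjoint from $\Omega$, such that $W$ and $T$ are unions of consecutive blocks and $\Omega\cup(W\times T)$ is a staircase. If $Y$ vanishes on $\Omega$ and $g,h$ are block upper triangular, then
\begin{equation}\label{eq:local}
(gYh)[W,T]=g_W\,Y[W,T]\,h_T .
\end{equation}

\begin{definition}[Window]
The \emph{window} of $\phi=(g,h)\in\Lambda$ on a frame $W\times T$ is
\[
\begin{pmatrix}g_W&\delta(\phi)\\0&h_T\end{pmatrix},
\qquad\text{where }\ \delta(\phi)=(gB-Bh)[W,T].
\]
\end{definition}

For $\phi'=(g',h')\in\Lambda$, Equation~\eqref{eq:local} gives
\begin{equation}\label{eq:product}
\delta(\phi\phi')=g_W\,\delta(\phi')+\delta(\phi)\,h'_T ,
\end{equation}
so taking windows is an algebra homomorphism. If $A$ agrees with $B$ on $\Omega$, it also gives
\begin{align}
(gA-Ah)[W,T]&=\delta(\phi)+g_WA[W,T]-A[W,T]h_T,\label{eq:change}\\
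(\phi\cdot A)[W,T]&=\bigl(g_WA[W,T]+\delta(\phi)\bigr)h_T^{-1}\qquad(\phi\in\Lambda^\times).\label{eq:action}
\end{align}
Thus the action of $\phi$ inside a frame is determined by its window.

\begin{lemma}\label{lem:shape}
Let $W\times T$ be a frame and $C$ a witness. If $W$ is a block, each column of $C[W,T]$ has at most one nonzero entry. If $T$ is a block, the nonzero columns of $C[W,T]$ have distinct pivots.
\end{lemma}

\begin{proof}
The rows of a block lie in distinct pieces of $C$ by Lemma~\ref{lem:rigid}(1). This proves the first claim. Let $T$ be a block. If $T$ is linked to a row block, its columns also lie in distinct pieces. Otherwise $C$ vanishes on $T$ in the rows after $W$. The pivots in question are then pivots of whole columns of equal degree, and these are distinct by (T3).
\end{proof}

\subsection{Equations with two unknowns}
Fix a good state. For a column $r$ and a row $u$, put
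\[
E_r=\{Be_{r'}\mid r'<r,\ \deg r'\le\deg r\},\qquad
E^u=\{Be_{r'}\mid \deg r'\le\deg u\},
\]
and let $\pi_r$ and $\pi^u$ be the corresponding projections. If $\deg u<\deg r$, then $E^u\subseteq E_r$, so $\pi_r\pi^u=\pi_r$.

\begin{definition}[Variables]
A \emph{variable} is a position $(i,u)$, where $i<u$ are rows, $\deg i\le\deg u$, and $i$ is free for $E^u$. It is \emph{settled} if $(i,r)\in\Omega$ for every column $r$ with $\deg r\le\deg u$.
\end{definition}

A graded strictly upper triangular matrix $\gamma$ gives the variables the values $y_{iu}(\gamma)=(\pi^u\gamma e_u)_i$. These are all the possibly nonzero entries of $\pi^u\gamma e_u$. If $\gamma$ is supported on the variables, then $y_{iu}(\gamma)=\gamma_{iu}$, so all assignments of values occur. For every reduced matrix $Y$ we have
\begin{equation}\label{eq:expand}
(\pi_r\gamma Ye_r)_j=\sum_{(i,u)}Y_{ur}\,(\pi_re_i)_j\;y_{iu}(\gamma).
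\end{equation}
A variable with a nonzero coefficient here has $\deg u<\deg r$ and $i\ge j$, and $i$ lies in the piece of $B$ containing $j$. In particular, it is settled if $(j,r)\in\Omega$. We write $\ell_{jr}(y)$ for the linear form on the right of \eqref{eq:expand} when $Y=B$.

\begin{lemma}\label{lem:criterion}
Let $\Sigma$ be a staircase, $Z$ a matrix, and $\gamma$ graded and strictly upper triangular. There is a strict pair $(\gamma,\theta)$ with $\gamma B-B\theta=Z$ on $\Sigma$ if and only if
\[
\ell_{jr}(y(\gamma))=(\pi_rZe_r)_j\qquad\text{for all }(j,r)\in\Sigma .
\]
\end{lemma}

\begin{proof}
The columns of $\theta$ can be chosen independently, and $B\theta e_r$ ranges over $\langle E_r\rangle$. Apply (F3) to $(\gamma B-Z)e_r$, and use \eqref{eq:expand}.
\end{proof}

\begin{lemma}\label{lem:two}
For each row $u$, each piece of $B$ contains at most one row $i$ such that $(i,u)$ is a settled variable. For $(j,r)\in\Omega$, the form $\ell_{jr}$ involves at most two variables, all settled, and it is the same in every later state.
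\end{lemma}

\begin{proof}
Let $C$ be a witness and $(i,u)$ a settled variable. The columns of $B$ and $C$ of degree $\le\deg u$ agree in the rows $\ge i$. By (F2), $i$ is free for these columns of $C$. Two such rows in one piece would be linearly independent at $\deg u$, contradicting (T1). Since column $r$ of $B$ has at most two nonzero entries, $\ell_{jr}$ has at most two terms. By (F2), it depends only on the entries of $B$ in rows $\ge j$ and columns $\le r$, and these lie in $\Omega$.
\end{proof}

\section{Algorithms and computational complexity}\label{sec:alg}

We first give an overview of Algorithm~\ref{alg:reduce}. It maintains one global state. The input of \textsc{Reduce} is a frame $W_0\times T_0$, which we call the \emph{ambient frame}, together with the submatrix $A[W_0,T_0]$ of a good matrix $A$. The rest of $A$ is used only in the proofs. The call adds the ambient frame to $\Omega$. It returns the window of a pair $\phi$, invertible in the algebra $\Lambda$ of its starting state, such that $\phi\cdot A$ is good for its final state.

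The call is made of steps. A \emph{step} on a frame $W\times T\subseteq W_0\times T_0$ passes to a later state by cutting blocks linked to blocks of $W$ or $T$, and by adding all or part of $W\times T$ to $\Omega$. It produces a unit $\phi$ of the old algebra such that $\phi\cdot A$ is good for the new state, and $A$ is replaced by $\phi\cdot A$. Only the \emph{ambient window} of $\phi$ is computed, that is, its window on $W_0\times T_0$ relative to the starting state of the call. This window updates $A[W_0,T_0]$ by \eqref{eq:action}, and the call returns the product of the windows of its steps.

Put $s=\max\{|W_0|,|T_0|\}$. A set of indices is \emph{long} if it has more than $s/2$ elements, and \emph{short} otherwise.

\begin{algorithm}[ht]
\caption{Reduction of a frame}\label{alg:reduce}
\begin{algorithmic}[1]
\Function{Reduce}{$W_0,T_0,A[W_0,T_0]$}
  \State \Call{Fill}{$W_0,T_0$}
  \State \Return the product of the ambient windows of the steps performed
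\EndFunction
\Procedure{Fill}{$W,T$}
  \If{$W$ or $T$ is empty}
    \State \Return
  \ElsIf{$W$ and $T$ are short}
    \State call \textsc{Reduce} on $W\times T$ and lift the result (Lemma~\ref{lem:lift})
  \ElsIf{one side is a long block and the other is short}
    \State trim the block (Lemma~\ref{lem:trim}), and call \textsc{Fill} on the rest of the frame
  \ElsIf{$W$ and $T$ are long blocks}
    \State perform a block step (Lemma~\ref{lem:block})
  \Else
    \State divide each long side into its middle block and the parts before and after it
    \For{the column parts $T'$ in increasing order}
      \For{the row parts $W'$ in decreasing order}
        \State \Call{Fill}{$W',T'$}
      \EndFor
    \EndFor
  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

The middle block of a side of length $L$ is the block containing its $\lceil L/2\rceil$th index. The parts before and after it are short, and a short side is left as one part. The order of the loops ensures that each rectangle is a frame when it is reached.

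\subsection{Solving the equations}
We assume that the order relations among the $N$ degrees have been tabulated. Along with the state we maintain the following data. Over a whole run, fewer than $N$ cuts are made and $B$ acquires at most $2N$ nonzero entries.

\begin{enumerate}
\item \emph{The linkage classes and the pieces of $B$.} These are recomputed in time $O(N)$ after each cut or new entry.

\item \emph{Forests.} For each of the $N$ families $E_r$ and $E^u$ we keep the data of Subsection~\ref{subsec:free}: a spanning forest, the scalars $\mu_w$, the tree of each row, and the first row and list of sinks of each tree. A new entry of $B$ changes one member of the family. When it joins two trees, we relabel and rescale the smaller one. Then $\pi_Ee_w$ is available in constant time. We also store the forests as Euler tour trees \cite{HK,Tar}, using deterministic balanced search trees. In time $O(\log N)$ one can then insert or delete an edge, set a weight on a row, or sum the weights in a tree.

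\item \emph{A table of settled variables.} For each row $u$ and each piece of $B$, it holds the row $i$ of Lemma~\ref{lem:two}, if there is one. Each $(i,u)$ is examined once, when row $i$ enters $\Omega$ in the last column of degree $\le\deg u$, or at the start if there is no such column. Merging two pieces costs $O(N)$.

If $(j,r)$ lies in $\Omega$, or in the first column or last row of a frame, then every variable $(i,u)$ of $\ell_{jr}$ is settled or has $i=j$. The table then gives $\ell_{jr}$ in constant time.

\item \emph{The solutions of the equations $\ell_{jr}=0$ for $(j,r)\in\Omega$.} By Lemma~\ref{lem:two}, these equations partition the variables into classes. Each class is either forced to be zero or consists of known multiples of one free parameter. We keep the classes in a union--find structure with multipliers on the pointers, using union by size and no path compression. Pointers and zero marks carry time stamps. In time $O(\log N)$ we can insert an equation, or express a variable in the parameters of the present or any earlier state.
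\end{enumerate}
The total cost of maintaining these data is $O(N^2\log N)$.

\begin{lemma}\label{lem:strip}
Let $W\times T$ be a frame of the current good state, with sides at most $s$, and let $S$ be its first column or its last row. The space $\{\delta(\phi)|_S\mid\phi\in\Lambda\}$ can be computed in time $O(s^\omega+s\log N)$.
\end{lemma}

\begin{proof}
Since $\delta$ vanishes on diagonal pairs, Lemma~\ref{lem:diagonal} allows us to restrict to strict pairs. Apply Lemma~\ref{lem:criterion} to the staircase $\Omega\cup S$, with an unknown $Z$ supported on $S$. After substituting the parameters from (4), there remain $O(s)$ linear equations in the entries of $Z$ and $O(s)$ parameters. We compute their solution space and project it to the entries of $Z$.
\end{proof}

\begin{lemma}\label{lem:solve}
Suppose that the current state is good, and let $\Omega_1\subseteq\Omega$ be the staircase at an earlier moment of the same call. Let $Z$ be supported on $\Omega\setminus\Omega_1$, and let values be prescribed for some settled variables in $W_0\times W_0$. Suppose that there is a strict pair $(\gamma,\theta)$ such that
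\[
\gamma B-B\theta=Z\ \text{ on }\Omega
\]
and $y(\gamma)$ takes the prescribed values. Then in time $O(s^\omega+s^2\log N)$ one can compute the ambient window of such a pair, with $\gamma$ supported on the settled variables.
\end{lemma}

\begin{proof}
We solve the equations of Lemma~\ref{lem:criterion}. Those on $\Omega_1$ are homogeneous, and (4) parametrizes their solutions. The remaining equations and the prescribed values form a consistent system of $O(s^2)$ equations, each in at most two parameters. It is solved by a graph traversal: in each component, express all unknowns in terms of one of them, and use the other equations to fix that one if necessary. All parameters that do not occur are set to zero. Let $\gamma$ have the resulting values as its entries. It is supported on the settled variables, and each entry can be looked up in time $O(\log N)$.

For a column $r$ put $z=(\gamma B-Z)e_r$. Choose a sink in each tree of $E_r$ that has one. Then $z-\pi_rz$ is a unique combination of the forest edges and the chosen sinks, and we take its coefficients as $\theta e_r$. This gives
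\[
(\gamma B-B\theta)e_r=Ze_r+\pi_rz,
\]
which equals $Ze_r$ on $\Omega$.

For $r\in T_0$ we need the entries of $\theta e_r$ in $T_0$ and those of $\pi_rz$ in $W_0$. They depend only on the restriction of $z$ to at most $2s$ trees, namely those that contain a row of $W_0$ or support a column of $E_r$ with index in $T_0$. On each tree, $\gamma Be_r$ has at most two nonzero entries, which we find from the table (3). The vector $Ze_r$ has at most $s$ nonzero entries. So the restriction of $z$ has $O(s)$ nonzero entries.

On each tree, the value $\mu(z)$ determines either $\pi_rz$ or the coefficient of the sink. Subtract this contribution from $z$. The coefficient of a forest edge is then determined by the sum of $\mu_wz_w$ over one side of the edge. We obtain this sum by deleting the edge from the Euler tour tree and inserting it again. Each column thus costs $O(s\log N)$.

We now know $\gamma_{W_0}$, $\theta_{T_0}$ and $(\gamma B-B\theta)[W_0,T_0]$. The ambient window follows from \eqref{eq:change}, applied in the starting state with the current pattern in place of $A$.
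\end{proof}

\subsection{The three steps}
In this subsection $A$ is good, $W\times T$ is a frame inside the ambient frame, and $\delta$ refers to $W\times T$. Each step below uses a bounded number of matrix operations of size $O(s)$ and of applications of Lemmas~\ref{lem:strip} and~\ref{lem:solve}. Apart from recursive calls, diagonalization and the maintenance of the global data, it therefore costs $O(s^\omega+s^2\log N)$.

\begin{remark}\label{rem:witness}
Let $C=\phi\cdot A$ be a witness and $D$ an invertible diagonal pair. Let $D'$ be a diagonal pair of monomial matrices, or of permutation matrices in the interval case. Then $C'=D'\cdot C$ is a witness for $D\cdot A$, through $\psi=D'\phi D^{-1}$. Suppose that we cut a block, and that the diagonal block of $\psi$ there is block upper triangular for the cut. By Lemma~\ref{lem:diagonal} the same holds on all linked blocks. Hence $\psi$ is block upper triangular for the new partition.
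\end{remark}

\begin{lemma}[Trimming]\label{lem:trim}
Let $C$ be a witness.
\begin{enumerate}
\item Let $T$ be a block, and let $C[W,T]$ have $k$ zero columns. There is a step that cuts $T$ after its first $k$ columns and adds these columns of the frame to $\Omega$, with zero pattern. At most $|W|$ columns remain.
\item Let $W$ be a block, and let $C[W,T]$ have $k$ zero rows. There is a step that cuts $W$ before its last $k$ rows and adds these rows of the frame to $\Omega$, with zero pattern. At most $|T|$ rows remain.
\end{enumerate}
These steps do not require knowledge of $C$.
\end{lemma}

\begin{proof}
The bounds on what remains follow from Lemma~\ref{lem:shape}.

(1) Apply \eqref{eq:product} with $\phi'$ a diagonal pair. It shows that $\delta(\Lambda)$ is stable under right multiplication by all $T\times T$ matrices. So $\delta(\Lambda)$ consists of the matrices with columns in some subspace $\Delta\subseteq K^W$, which Lemma~\ref{lem:strip} computes. Equation~\eqref{eq:product} also gives $g_W\Delta\subseteq\Delta$ for all $(g,h)\in\Lambda$. Put
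\[
V(A)=\{c\in K^T\mid A[W,T]\,c\in\Delta\}.
\]
By \eqref{eq:action}, $V(\phi\cdot A)=h_TV(A)$ for $\phi=(g,h)\in\Lambda^\times$.

We claim that $V(C)$ is spanned by the $e_r$ for which column $r$ of $C[W,T]$ is zero. Suppose that $c\in V(C)$ involves a nonzero column. By Lemma~\ref{lem:shape}, $z=C[W,T]c$ is nonzero and has the same pivot $j$ as some column $r$ of $C[W,T]$. Choose $(\gamma,\theta)\in\Lambda$ with $\delta(\gamma,\theta)=ze_r^{\mathsf T}$. By Lemma~\ref{lem:diagonal} we may take its diagonal blocks to be zero, so that $\theta_T=0$. By \eqref{eq:change}, column $r$ of $\gamma C-C\theta$ has pivot $j$. This contradicts Lemma~\ref{lem:rigid}(2) and proves the claim. In particular $k=\dim V(A)$.

Let $T'$ be the first $k$ columns of $T$. Compute an invertible diagonal pair $D$ with $V(D\cdot A)=K^{T'}$. By the claim, there is a diagonal pair $D'$ of permutation matrices such that $C'=D'\cdot C$ vanishes on $W\times T'$ and $V(C')=K^{T'}$. The pair $\psi$ of Remark~\ref{rem:witness} preserves $K^{T'}$, so it respects the cut. We pass to the new state, which is good because $C'$ is good for it.

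It remains to clear $W\times T'$. Let $Z$ agree with $D\cdot A$ there and vanish elsewhere. The columns of $Z[W,T]$ lie in $\Delta$, so Lemma~\ref{lem:solve} applies and gives a strict pair $(\gamma,\theta)$ in the old algebra. Delete its diagonal blocks for the old partition. By Lemma~\ref{lem:diagonal}, this does not change $\gamma B-B\theta$. Put $U=(1+\gamma,1+\theta)$. Since $\theta_T=0$, Equation~\eqref{eq:action} shows that $U^{-1}D\cdot A$ vanishes on $W\times T'$. The pair $\psi U$ carries this matrix to $C'$ and is block upper triangular for the new partition. By (S), $U^{-1}D\cdot A$ is good for the new state.

(2) Now $\delta(\Lambda)$ consists of the matrices with rows in a subspace $\Delta$. Let $V(A)$ be the space of row vectors $c$ with $cA[W,T]\in\Delta$. As before, $V(\phi\cdot A)=V(A)g_W^{-1}$.

Suppose that $c\in V(C)$ involves a nonzero row of $C[W,T]$. By Lemma~\ref{lem:shape}, $z=cC[W,T]$ is nonzero. Let $r$ be its first nonzero position, and let $j\in W$ be the row with $C_{jr}\ne0$. Then row $j$ of $C[W,T]$ vanishes before $r$. Choose $(\gamma,\theta)\in\Lambda$ with zero diagonal blocks and $\delta(\gamma,\theta)=e_jz$. By \eqref{eq:change}, $(\gamma C-C\theta)_{jr}=z_r\ne0$. The later rows in the piece of $j$ come after $W$, and column $r$ of $\gamma C-C\theta$ vanishes there. This again contradicts Lemma~\ref{lem:rigid}(2). So $V(C)$ is the coordinate subspace of the zero rows.

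Let $W'$ be the last $k$ rows of $W$, and choose $D$ and $D'$ so that $V(D\cdot A)=V(C')=K^{W'}$. Again $\psi$ respects the cut. Construct $U$ as in (1), with $Z=-D\cdot A$ on $W'\times T$. Since $\gamma_W=0$, the matrix $UD\cdot A$ vanishes on $W'\times T$. It is good for the new state, through $\psi U^{-1}$.
\end{proof}

\begin{lemma}[Block step]\label{lem:block}
If $W$ and $T$ are blocks, there is a step that adds $W\times T$ to $\Omega$. In the thin case it may diagonalize $A[W,T]$ once. In the interval case no diagonalization subroutine is needed.
\end{lemma}

\begin{proof}
The space $\delta(\Lambda)$ is stable under multiplication by all matrices on both sides, so it is either everything or zero. Lemma~\ref{lem:strip} decides which. If it is everything, then $V(A)=K^T$ in Lemma~\ref{lem:trim}(1), and trimming adds the whole frame. So let $\delta=0$. A witness $C=(g,h)\cdot A$ then satisfies $C[W,T]=g_WA[W,T]h_T^{-1}$.

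Suppose that $W$ and $T$ are not linked. Put $\epsilon=1$ if $B$ vanishes on the columns $T$, and $\epsilon=-1$ otherwise. By Lemma~\ref{lem:shape}, $C[W,T]$ has at most one nonzero entry in each row and column. In the interval case these entries equal $\epsilon$. Compute an invertible diagonal pair $D$ that brings $A[W,T]$ to the form
\[
J=\epsilon\begin{pmatrix}0&I_k\\0&0\end{pmatrix}.
\]
Some $D'$ as in Remark~\ref{rem:witness} does the same for $C[W,T]$. The diagonal blocks of $\psi$ on $W$ and $T$ preserve the image and the kernel of $J$, respectively. We cut $W$ after $k$ rows and $T$ after $|T|-k$ columns.

Suppose that $W$ and $T$ are linked. Then $g_W=h_T$ by Lemma~\ref{lem:diagonal}. The $a$th row of $W$ and the $a$th column of $T$ lie in one piece of $C$, and these pieces are distinct for distinct $a$. So $C[W,T]$ is diagonal and $A[W,T]$ is diagonalizable. In the interval case the eigenvalues lie in $\{0,-1\}$, and two kernel computations give the eigenspaces. Compute $D$ bringing $A[W,T]$ to $J=\lambda_1I\oplus\dots\oplus\lambda_lI$ with distinct $\lambda_i$. A permutation $D'$ does the same for $C[W,T]$. The diagonal block of $\psi$ on $W$ commutes with $J$. We cut $W$, and thereby $T$, between the eigenvalues.

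In both cases $\psi$ respects the cuts. We add $W\times T$ to $\Omega$ with pattern $J$, and $D\cdot A$ is good by (S).
\end{proof}

The last step makes the recursion possible. A recursive call returns a window on $W\times T$ only, and we need one on the ambient frame.

\begin{lemma}[Lifting]\label{lem:lift}
A call of \textsc{Reduce} on $W\times T$ can be completed to a step that adds $W\times T$ to $\Omega$.
\end{lemma}

\begin{proof}
Let $\Omega_1,\Lambda_1$ refer to the state before the call, and $\Omega,B,\Lambda$ to the state after it. We record the old blocks of the ambient frame and their linkage classes before making the call. The call gives $g_W$ and $h_T$ for some $\phi=(g,h)\in\Lambda_1^\times$ such that $\phi\cdot A$ is good.

By Lemma~\ref{lem:diagonal}, the block diagonal part of $\phi$ for the old partition is a product $D''D$ of diagonal pairs. Here $D''$ is the identity on the linkage classes that meet $W$ or $T$, and $D$ is the identity on all other classes. The call neither cuts nor links these other classes, so $D''\in\Lambda^\times$. Replacing $\phi$ by $(D'')^{-1}\phi$, we may assume that $D''=1$. The pair $D$ can be read from $g_W$ and $h_T$. Apply it to $A$, and call the result $A$ again. Then
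\[
U^*=\phi D^{-1}=(1+\gamma^*,1+\theta^*)
\]
makes $A$ good for the new state, the pair $(\gamma^*,\theta^*)$ is strict, and we know $\gamma^*_W$.

Put $Y=A-B$. This matrix is reduced and vanishes on $\Omega_1$. For a strict pair $(\gamma,\theta)$, the matrix $(1+\gamma,1+\theta)\cdot A$ agrees with $B$ on $\Omega$ if and only if
\begin{equation}\label{eq:lift}
\gamma B-B\theta=-(1+\gamma)Y\quad\text{on }\Omega .
\end{equation}
By \eqref{eq:local}, the right side depends on $\gamma$ only through $\gamma_W$.

Let $\gamma^\circ$ have the entries $y_{iu}(\gamma^*)$ at the settled variables and vanish elsewhere. By (F2) and triangularity, $\gamma^\circ_W$ is determined by $\gamma^*_W$, and the forests give it in time $O(s^2)$. Let $Z$ equal $-(1+\gamma^\circ_W)Y[W,T]$ on the frame and vanish elsewhere. For $(j,r)\in\Omega$, only settled variables occur in \eqref{eq:expand}. Since $(\gamma^*,\theta^*)$ satisfies \eqref{eq:lift}, we obtain
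\[
\ell_{jr}(y(\gamma^*))=-\bigl(\pi_r(1+\gamma^*)Ye_r\bigr)_j=-\bigl(\pi_r(1+\gamma^\circ)Ye_r\bigr)_j=(\pi_rZe_r)_j .
\]
By Lemma~\ref{lem:criterion}, the hypothesis of Lemma~\ref{lem:solve} holds for $Z$, with the values $\gamma^\circ_{iu}$ prescribed at all settled variables in $W\times W$. We obtain the ambient window of a strict pair $(\gamma,\theta)$ with $\gamma_W=\gamma^\circ_W$ and $\gamma B-B\theta=Z$ on $\Omega$. This pair satisfies \eqref{eq:lift}.

Let $U=(1+\gamma,1+\theta)$, which lies in $\Lambda_1^\times$. Both $U\cdot A$ and $U^*\cdot A$ agree with $B$ on $\Omega$, and $U^*U^{-1}$ is upper triangular. By (S), $U^*U^{-1}\in\Lambda^\times$. Hence $U\cdot A$ is good, and the step produces the pair $UD$.
\end{proof}

\subsection{Complexity analysis}
Cuts can subdivide a block before \textsc{Fill} reaches it. We must check that this does not happen repeatedly.

\begin{lemma}\label{lem:count}
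There is an absolute constant $c_0$ such that each call of \textsc{Reduce} performs at most $c_0$ steps, where a recursive call counts as one step. Its recursive calls are on disjoint frames with short sides. If the ambient frame has a short side, these frames have disjoint index sets along the long side.
\end{lemma}

\begin{proof}
Linked blocks have equal size, so a recursive call neither cuts a long block nor gives it a new link. Consider a frame with one short and one long side. If it is divided, its two outer parts have short sides. Its middle block, if long, is still a block when it is reached. Such a frame therefore needs at most one trim and three recursive calls, and these are disjoint along the long side.

Now let both sides of the ambient frame be long. When it is divided, all parts except possibly the central one have a short side. Suppose that the central part $W_1\times T_1$ has long sides, and that it is divided again when it is reached. Suppose also that its own central part $W_2\times T_2$ has long sides. It suffices to show that $W_2$ and $T_2$ are still blocks when $W_2\times T_2$ is reached.

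First assume that $W_1$ and $T_1$ were not linked at the first division. Before $W_1\times T_1$ is reached, the only steps that cut long blocks are at most one trim of $W_1$ and at most one trim of $T_1$, and neither affects the other side. The first separates a short initial part of $W_1$, and the second a short final part of $T_1$. So $W_2$ is the last block of $W_1$ and $T_2$ is the first block of $T_1$. Thus $W_2\times T_2$ is treated immediately after the second division.

Next assume that $W_1$ and $T_1$ were linked. They are then always cut at the same positions, so $W_2$ and $T_2$ occupy the same positions in them. As in Lemma~\ref{lem:block}, $C[W_1,T_1]$ is diagonal for every later witness $C$. Hence $C$ vanishes on $W_2\times(T_1\setminus T_2)$ and on $(W_1\setminus W_2)\times T_2$. By Lemma~\ref{lem:trim}, the trims in these regions cut nothing.
\end{proof}

In the thin case, let $\tau(m)$ bound the time of a subroutine that finds an eigenbasis of an $m\times m$ matrix over $K$, or reports that there is none. We assume that $\tau(m)/m^2$ is nondecreasing.

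\begin{proposition}\label{prop:reduce}
Let $P$ be any poset, and let $A$ be a reduced matrix of size $N$ presenting $M$, with the order relations among its degrees given. If $M$ is interval-decomposable, one can compute an invertible pair $\phi$ such that $\phi\cdot A$ is a signed thin form in time $O(N^\omega)$. If $M$ is thin-decomposable, one can compute $\phi$ such that $\phi\cdot A$ is a thin form in time $O(N^\omega+\tau(N))$.
\end{proposition}

\begin{proof}
Start with $\Omega=\emptyset$, and with the classes of equal degree as blocks. Then $\Lambda$ contains all pairs, so $A$ is good by Lemma~\ref{lem:exist}. Call \textsc{Reduce} on the whole matrix. By induction on $s$ and Lemmas~\ref{lem:trim}--\ref{lem:count}, every call terminates and behaves as specified. The window returned by the outermost call contains all of $\phi$. At the end $\Omega$ contains every position, so $\phi\cdot A$ equals its witness.

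We claim that, for every fixed $\alpha>2$,
\begin{equation}\label{eq:sum}
\sum_{\text{calls}}s^\alpha=O(N^\alpha).
\end{equation}
Consider a call whose frame has longer side $s$ and area $a$. Let its recursive calls have longer sides $s_i\le s/2$ and areas $a_i$. If both sides of the frame are long, then $s_i^\alpha\le as^{\alpha-2}$. If one side has length $t\le s/2$, then $s_i\le\max\{l_i,t\}$, where $l_i\le s/2$ and $\sum l_i\le s$; moreover $t^\alpha\le as^{\alpha-2}$. In both cases,
\[
\sum_is_i^\alpha\le\tfrac12s^\alpha+c_0\,as^{\alpha-2},\qquad
\sum_ia_is_i^{\alpha-2}\le2^{2-\alpha}as^{\alpha-2}.
\]
Put $c=c_0/(1-2^{2-\alpha})$ and give the call the potential $s^\alpha+c\,as^{\alpha-2}$. This exceeds the total potential of its recursive calls by at least $s^\alpha/2$. Summing over all calls proves \eqref{eq:sum}.

Each call costs $O(s^\omega+s^2\log N)$ outside its recursive calls. Applying \eqref{eq:sum} once with $\alpha=\omega$ and once with some $\alpha\in(2,\omega)$ bounds the total by $O(N^\omega+N^\alpha\log N)=O(N^\omega)$. This also absorbs the maintenance of the global data. Finally, the diagonalized matrices occupy disjoint rectangles. Their sizes $m_i$ satisfy $\sum m_i^2\le N^2$, so $\sum\tau(m_i)\le\tau(N)$.
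\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $K$ be any field, and let a persistence module $M$ over a $d$D grid be given by a graded matrix $A$ of size $N$.
\begin{enumerate}
\item There is a deterministic algorithm that decides in time $O(N^\omega+dN^2)$ whether $M$ is interval-decomposable. If it is, the algorithm returns an invertible pair $(g,h)$ such that $gAh^{-1}$ is a direct sum of presentations of interval modules and of $0$. It also returns the intervals, in the form \eqref{eq:support}.
\item Pre-interval-decomposability and thin-decomposability can be decided, and the corresponding indecomposable decompositions computed, in time $O(N^\omega+dN^2+\tau(N))$.
\item Both statements hold over any finite poset $P$ given by its order relation, with $|P|N$ in place of $dN^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Compare all degrees, order the rows and columns, and use Lemma~\ref{lem:cancel} to pass to a reduced matrix $A$. Run the algorithm of Proposition~\ref{prop:reduce}, in the interval case for (1) and in the thin case for (2). Reject if an operation cannot be carried out or if the time bound of that proposition is exceeded.

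Otherwise check that the output $(g,h)$ is an invertible pair. Check also that $B=gAh^{-1}$ has at most two nonzero entries per column and, for (1), that it is signed. Then apply Lemma~\ref{lem:recognize} to each piece of $B$, using condition (a) for thin modules and condition (b) for the other two classes. Accept if all checks succeed. The stated time bounds follow.

If the algorithm accepts, then $M$ is decomposable as claimed, by the discussion before Lemma~\ref{lem:recognize}. Conversely, suppose that $M$ has a decomposition of the required kind. By Proposition~\ref{prop:reduce}, $B$ is a thin form, and it is signed for (1). By Lemma~\ref{lem:rigid}(3), the nonzero modules presented by its pieces are indecomposable. By the Krull--Schmidt theorem they belong to the required class, so all checks succeed.
\end{proof}

\begin{corollary}
Interval-decomposability can be decided, and the intervals computed, deterministically in time
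\begin{enumerate}
\item $O((\dim M)^\omega+mn)$ for a module $M$ over the $m\times n$ grid given by its structure matrices, where $\dim M$ is its total dimension, and
\item $O(t^\omega)$ for a homology module of a one-critical bifiltration with $t$ simplices.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take a generator for each basis vector, and a relation for each arrow and each basis vector at its source. This presentation has size at most $3\dim M$. For (2), Dey, Lavrenko and Mukherjee \cite{DLM} compute a minimal presentation, which has size $O(t)$, in time $O(t^\omega)$.
\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
Each of the following reductions takes time $O(n^2)$ and uses one presentation of size $O(n)$.
\begin{enumerate}
\item Multiplying $n\times n$ matrices reduces to computing the output of Theorem~\ref{thm:main}\textup{(1)} for $d=2$.
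\item Testing an $n\times n$ matrix for singularity reduces to deciding interval-decomposability for $d=2$.
\item Diagonalizing an $n\times n$ matrix reduces to computing thin decompositions for $d=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given $X$ and $Y$, the inverse of
\[
G=\begin{pmatrix}I&X&0\\0&I&Y\\0&0&I\end{pmatrix}
\]
contains $XY$. Give all rows of $G$ the degree $(0,0)$, and give the columns pairwise incomparable degrees above it. The pair $(G^{-1},I)$ shows that the module is interval-decomposable. In any output $(g,h)$, the matrix $h$ is diagonal. The decomposed presentation $B=gGh^{-1}$ is monomial, since it is invertible and each summand has one row. Hence $G^{-1}=h^{-1}B^{-1}g$ is obtained by permuting and rescaling the rows of $g$ so that they form a unipotent upper triangular matrix.

(2) Given $G$, take $2n$ rows of degree $(0,0)$ and the matrix
\[
\left(\begin{array}{cc|c|c|c}G&0&I&0&I\\0&G&0&I&I\end{array}\right),
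\]
whose four groups of columns have degrees $(0,0)$, $(2,0)$, $(1,1)$ and $(0,2)$. Let $Q=\operatorname{Coker}G$. If $Q=0$, the module is zero. Otherwise the maps from $(0,0)$ to the other three degrees have as kernels three pairwise complementary nonzero subspaces of $Q^2$. In an interval-decomposable module they would be coordinate subspaces for one basis, which is impossible.

(3) We use the cube example of \cite{ABENY}, with a matrix as its parameter. On $\{0,1\}^3$, put $0$ at the least and greatest vertices and $K^n$ at the other six. Let five of the arrows between these six be identities, and let the sixth be $G$. Decompositions of this module correspond to decompositions of $K^n$ into $G$-invariant subspaces. So it is thin-decomposable exactly when $G$ is diagonalizable, and a thin decomposition gives an eigenbasis.
\end{proof}

For invertible $G$, the thin summands in (3) are pre-interval modules. So eigenvalue problems also arise for that class.

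\section{Conclusion}
We have shown that interval-decomposable modules can be recognized and decomposed deterministically in matrix multiplication time, over every field. The number of parameters enters only through the term $dN^2$. The same method handles pre-interval and thin summands, at the additional and unavoidable cost of diagonalization.

The lower bounds concern dense presentations of size $N$. They leave room for faster algorithms on sparse presentations, or on modules of small pointwise dimension over large grids. We have not implemented the algorithm, and it would be interesting to compare it in practice with the methods of \cite{DJK,DL}.

\end{document}
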